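\documentclass[aps,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Casimir stress on a conducting shell of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen has used scalar counterexamples to challenge the pressure-stress relation and the contour rotation employed in calculations of the Casimir pressure on a sphere. Both questions are decided here for the electromagnetic field and a perfectly conducting shell of any smooth shape. With a positive smooth frequency cutoff, the stress discontinuity equals the Casimir pressure plus an explicit linear divergence, which vanishes identically only on Willmore surfaces. The same condition governs the agreement of the real time and Euclidean results. Among shells of spherical topology it is met by the round sphere alone.
\end{abstract}

\maketitle

\begin{center}
{\bf I INTRODUCTION}
\end{center}

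The Casimir energy of a conducting sphere was found by Boyer [1] and recalculated from the stress tensor by Milton, DeRaad, and Schwinger [2]. Two steps in the latter work were questioned by Hagen [3] and defended by Brevik, Jensen, and Milton [4]. One is the identification of the Casimir pressure with the discontinuity of the normal stress, and the other is the rotation to imaginary frequency. Hagen [5] replied with a counterexample to each argument of ref. 4. Both examples concern spherically symmetric modes of a scalar field. He left open whether the pressure-stress relation could be proved for a traceless tensor, such as that of the electromagnetic field.

Several other works bear on the matter. Balian and Duplantier [6] found that the electromagnetic energy of any smooth shell is finite, and Bernasconi, Graf, and Hasler [7] proved this for a shell in a finite enclosure. On the other hand, the local stress diverges near a curved conductor, and Candelas argued for a cutoff dependent energy quadratic in the curvatures [8]. For scalar fields Saharian [9] derived the surface terms required by boundary conditions of the kind used in ref. 5. Estrada, Fulling, and Mera [10] showed that a frequency cutoff spoils the balance between the divergent energy and the divergent pressure along a flat wall. Fang and Strohmaier [11] proved the equivalence of the energy and stress methods for rigid displacements of separate Dirichlet bodies. None of these results determines the relation between the local self-stress of a conducting shell and its energy.

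That relation is obtained in {\bf II}. It is shown there that the Casimir energy of every smooth shell has a finite shape derivative, and that the stress discontinuity differs from the resulting pressure by one explicit divergent term. The pressure-stress relation therefore fails for the electromagnetic field itself, although the tensor is traceless and the energy is finite. In {\bf III} the stress is evaluated at real time separation, with all modes included, and is compared with its Euclidean transform.

The meaning given here to the stress discontinuity should be stated at the outset. As in ref. 2 the stress is evaluated on the two faces of the shell. It is made finite by a weight depending on the frequency, a prescription which includes the splitting of the time arguments used in refs. 2 and 4. Static fields are omitted, and Heaviside units with $\hbar=c=1$ are used.

\begin{center}
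{\bf II THE PRESSURE-STRESS RELATION}
\end{center}

Let the shell $\Sigma$ be the $C^\infty$ boundary of a bounded region, which need not be connected. Its outward normal is ${\bf n}$, and its mean and Gaussian curvatures are $H$ and $K$, with $H=1/a$ for a sphere of radius $a$. It is enclosed in a conducting sphere of large radius $R$. The modes on either side are real fields satisfying
$$\nabla\times{\bf e}=\omega{\bf b},\qquad \nabla\times{\bf b}=\omega{\bf e},\qquad \int{\bf e}^2=\int{\bf b}^2=1,\qquad \omega>0,$$
with ${\bf e}$ normal and ${\bf b}$ tangential at the walls. A cutoff is any smooth function $\chi$ on $[0,\infty)$ which decreases rapidly with all its derivatives and has $\chi(0)=1$. The regulated energy is
\begin{equation}
E_\epsilon={1\over2}\sum\omega\chi(\epsilon\omega)-{1\over2}\sum\nolimits_0\omega\chi(\epsilon\omega),\tag{1}
\end{equation}
where the second sum refers to the empty enclosure.

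Each mode contributes $\omega({\bf b}^2-{\bf e}^2)/4$ to the vacuum value of $T^{nn}$ at a point ${\bf x}$ of a wall. Let $\mu_{\rm in}$ and $\mu_{\rm out}$ be the measures which assign the weight $\omega^2({\bf b}^2-{\bf e}^2)({\bf x})$ to each frequency on the corresponding side. The stress discontinuity is then
\begin{equation}
P_\epsilon({\bf x})={1\over4}\int\chi(\epsilon\omega){d\mu\over\omega},\qquad \mu=\mu_{\rm in}-\mu_{\rm out}.\tag{2}
\end{equation}
The shell is deformed by ${\bf x}\to{\bf x}+s{\bf V}({\bf x})$, where ${\bf V}$ is smooth and vanishes near the enclosure, and its normal velocity is denoted by $v$. One will need the standard variation [12]
\begin{equation}
{d\over ds}\oint H^2dS=-\oint Wv\,dS,\qquad W=\nabla_\Sigma^2H+2H(H^2-K).\tag{3}
\end{equation}
Surfaces on which $W$ vanishes identically are called Willmore surfaces.

The result to be proved is the following. \emph{The limit $E$ of $E_\epsilon$ as $\epsilon\to0$ is independent of $\chi$. There is a continuous function $p$ on $\Sigma$, also independent of $\chi$, such that for every deformation}
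\begin{equation}
{dE\over ds}=-\oint p\,v\,dS,\tag{4}
\end{equation}
\emph{and, uniformly on $\Sigma$,}
\begin{equation}
P_\epsilon=p-{3W\over64\pi\epsilon}\int_0^\infty\chi(u)\,du+O(\epsilon).\tag{5}
\end{equation}
\emph{Moreover $E$, $p$, and $P_\epsilon$ have limits as $R\to\infty$, and these also satisfy (4) and (5).} Equation (4) identifies $p$ as the Casimir pressure.

The proof starts from the known result for a single mode of a bounded cavity [13]. The frequencies can be labeled so as to be analytic in $s$, and with the corresponding choice of basis in a degenerate level
\begin{equation}
{d\omega\over ds}=-\omega\int t_{ij}\partial_iV_j\,d{\bf x}=-{\omega\over2}\oint({\bf b}^2-{\bf e}^2)\,{\bf V}\cdot{\bf N}\,dS.\tag{6}
\end{equation}
Here $t_{ij}={1\over2}\delta_{ij}({\bf e}^2+{\bf b}^2)-e_ie_j-b_ib_j$, ${\bf V}$ is the instantaneous velocity field, and ${\bf N}$ points out of the cavity. The first form gives $|d\omega/ds|\le C\omega$, so that cut off mode sums may be differentiated term by term. A dilation of the whole cavity gives
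\begin{equation}
\oint({\bf b}^2-{\bf e}^2)\,{\bf x}\cdot{\bf N}\,dS=2.\tag{7}
\end{equation}

To control the sum over modes one regards ${\bf e}$ as a one-form and ${\bf b}$ as a two-form. Let $D=d+d^*$ act on forms of all degrees whose tangential part vanishes at the wall. This operator is self-adjoint and elliptically regular, with the estimate [14]
\begin{equation}
\|\alpha\|_{k+1}\le C_k(\|D\alpha\|_k+\|\alpha\|_0)\tag{8}
\end{equation}
in Sobolev norms, which also holds in localized form. Let $\ell_1\alpha,\ell_2\alpha,\ell_3\alpha$ be the components at ${\bf x}$ of the curl of the one-form part of $\alpha$. Let $\ell_4\alpha,\ell_5\alpha,\ell_6\alpha$ be those of the curl of the two-form part. By (8) and the Sobolev inequality there are square integrable forms $\psi_j$ such that $\langle\psi_j,\alpha\rangle=\ell_j(1+D^2)^{-2}\alpha$. The curl annihilates the longitudinal and static eigenforms. Hence, for either side of the shell and any even Schwartz function $f$,
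\begin{equation}
\int f\,d\mu_{\rm in,out}=\Big(\sum_{j=1}^3-\sum_{j=4}^6\Big)\langle\psi_j,(1+D^2)^4f(D)\psi_j\rangle.\tag{9}
\end{equation}
Through the spectral theorem this formula defines the measures for unbounded regions as well. Three of their properties are required.

The first is a bound. The functional $\alpha\mapsto[(1+D^2)^{-1}\alpha]({\bf x})$ is bounded by a constant depending only on the geometry near ${\bf x}$. Bessel's inequality thus gives $\sum(1+\omega^2)^{-2}({\bf e}^2+{\bf b}^2)({\bf x})\le C$, so that
\begin{equation}
\int{d|\mu_{\rm in,out}|\over\omega^2(1+\omega^2)^2}\le C\tag{10}
\end{equation}
with $C$ independent of $R$.

The second is locality. Since $e^{itD}$ propagates with unit speed, (9) depends only on the part of the region within distance $2T$ of ${\bf x}$ whenever the Fourier transform $\hat f$ is supported in $[-T,T]$ [15]. Functions with compactly supported transform are dense in the Schwartz space. The measures for finite $R$ therefore converge weakly to that for $R=\infty$, which also obeys (10). Such functions also approximate $\chi(\epsilon\omega)/\omega$ uniformly with the weight $\omega^2(1+\omega^2)^2$. It follows from (10) that at fixed $\epsilon$ the function $P_\epsilon$ converges as $R\to\infty$, uniformly in ${\bf x}$ and in small $s$.

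The third is smooth dependence on the shape. If a family of regions is mapped onto a fixed bounded region or half space, the shape is described by a metric $g$. Suppose that $g$ is uniformly positive and is bounded together with all its derivatives with respect to position and parameters. The boundary condition does not involve $g$, so the domain of $D$ is fixed, while its coefficients are smooth functions of $g$ and $\nabla g$. With $\partial$ denoting a parameter derivative, the resolvent can be differentiated repeatedly by means of
$$\partial(D-\zeta)^{-1}=-(D-\zeta)^{-1}(\partial D)(D-\zeta)^{-1}.$$
By (8) the resolvent gains one derivative, and its norm from $\|\cdot\|_0$ to $\|\cdot\|_1$ is at most $C(1+|\zeta|)/|\Im\zeta|$. Thus the $\psi_j$ are smooth in norm. By the Helffer-Sj\"ostrand formula [16] the same is true of $F(D)$ for any Schwartz function $F$, each derivative being bounded by a Schwartz seminorm of $F$. In particular
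\begin{equation}
\|\partial F(D)\|\le C_F\sup(|\partial g|+|\nabla\partial g|).\tag{11}
\end{equation}
It is understood here that the scalar product has been made independent of $g$ by multiplying the forms by a matrix function of $g$. As a first consequence (9) is continuous in ${\bf x}$ and $s$, and by the approximation just used so is $P_\epsilon$.

These properties determine the behavior of $\mu$ at high frequency. Choose Cartesian coordinates $(y,z)$, $y=(y_1,y_2)$, with origin at ${\bf x}$, such that the interior is locally $z<h(y)$ with $h(0)=0$ and $\nabla h(0)=0$. Let $\eta$ be smooth, equal to one for $|y|\le2$ and to zero for $|y|\ge3$. For a small fixed length $\rho$ define
$$h_\epsilon(y)=\eta(y)h(\epsilon y)/\epsilon,\qquad -\rho\le\epsilon\le\rho.$$
This family is smooth through $\epsilon=0$, where $h_0=0$. The model region $z<h_\epsilon(y)$ is a half space with the metric $dy^2+(dz+dh_\epsilon)^2$. The value $\Phi(f,\epsilon)$ of (9) at its origin is therefore a smooth function of $\epsilon$.

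Now let $\epsilon>0$. Within distance two of the origin, magnification by $1/\epsilon$ carries the interior of the shell into the model with parameter $\epsilon$. The same magnification followed by $(y,z)\to(-y,-z)$ carries the \emph{exterior} into the model with parameter $-\epsilon$. Frequencies are multiplied by $\epsilon$ and squared mode functions by $\epsilon^3$. If $\hat f$ is supported in $[-1,1]$, locality gives
\begin{equation}
\epsilon^5\int f(\epsilon\omega)\,d\mu=\Phi(f,\epsilon)-\Phi(f,-\epsilon).\tag{12}
\end{equation}
The right side is odd in $\epsilon$, and Taylor's theorem yields
\begin{equation}
\int f(\epsilon\omega)\,d\mu=\epsilon^{-4}\Phi_1(f)+\epsilon^{-2}\Phi_3(f)+\Phi_5(f)+O(\epsilon^2\|f\|),\tag{13}
\end{equation}
where $\|f\|$ is a fixed Schwartz seminorm and $|\Phi_j(f)|\le C\|f\|$. By (10) the same estimate is trivially true for $\epsilon\ge\rho$, so it holds for all $\epsilon>0$. It is uniform in ${\bf x}$, in small $s$, and in large $R$, including $R=\infty$.

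The restriction on $\hat f$ can be removed. A dyadic partition of $\hat f$ expresses any even Schwartz function as $\sum_{k\ge0}f_k(2^k\omega)$. Here each $\hat f_k$ is supported in $[-1,1]$, and $2^{3k}\|f_k\|$ is bounded by a higher seminorm of $f$. Applying (13) to $f_k$ with $2^k\epsilon$ in place of $\epsilon$, and summing over $k$, one obtains (13) for $f$ with that higher seminorm.

The $\Phi_j$ are thus even tempered distributions. Replacement of $f(\omega)$ by $f(\lambda\omega)$ in (13) shows that they are homogeneous of degrees $3$, $1$, and $-1$. They must then be multiples of $|\omega|^3$, $|\omega|$, and $\delta(\omega)$ [17], so that
\begin{equation}
\int f(\epsilon\omega)\,d\mu=\int_0^\infty f(\epsilon\omega)(c_1\omega^3+c_3\omega)\,d\omega+c_5f(0)+O(\epsilon^2\|f\|).\tag{14}
\end{equation}
The $c_j$ are independent of $R$. Being uniform limits of continuous functions, they are continuous in ${\bf x}$ and $s$.

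To find $c_1$ and $c_3$ one uses Theorem 1 of ref. 7. It states that for a smooth bounded cavity $\sum e^{-\epsilon^2\omega^2}\sim\sum_ka_k\epsilon^{k-3}$. The coefficient $a_0$ is proportional to the volume, $a_1=0$, $a_2$ is proportional to $\oint H\,dS$, and $a_3$ is $(3/64\pi)\oint H^2dS$ plus a topological constant. For finite $R$ the total volume is fixed, and the contributions of the two faces of $\Sigma$ to $a_2$ cancel. The sum $Z(s)$ of $e^{-\epsilon^2\omega^2}$ over both sides therefore satisfies
\begin{equation}
Z(s)-Z(0)={3\over32\pi}\Big[\oint H^2dS\Big]_0^s+O(\epsilon).\tag{15}
\end{equation}
On the other hand, (6) and (14) give
$${dZ\over ds}=\epsilon^2\oint v\,dS\int e^{-\epsilon^2\omega^2}d\mu={1\over2}\oint(c_1\epsilon^{-2}+c_3)\,v\,dS+O(\epsilon^2)$$
uniformly in $s$. One integrates this over $s$ and compares with (15) and (3). Since the deformation is arbitrary,
$$c_1=0,\qquad c_3=-{3W\over16\pi}.$$

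It is now possible to remove the cutoff. Put $d\nu=d\mu-c_3\omega\,d\omega$. For smooth $f$ supported in $[{1\over2},2]$ and extended evenly, (14) reads
\begin{equation}
\Big|\int f(\omega/\lambda)\,d\nu\Big|\le C\|f\|\lambda^{-2}.\tag{16}
\end{equation}
Let $\varphi_0$ be smooth, equal to one on $[0,1]$ and to zero beyond $2$, and let $\varphi(u)=\varphi_0(u)-\varphi_0(2u)$. Then $1=\varphi_0(\omega)+\sum_\lambda\varphi(\omega/\lambda)$, where $\lambda=2,4,8,\ldots$. Define
$$4p=\int\varphi_0(\omega){d\nu\over\omega}+\sum_\lambda\int\varphi(\omega/\lambda){d\nu\over\omega}.$$
The first term is finite by (10), and the terms of the series are $O(\lambda^{-3})$ by (16). Writing $\chi(u)=1+ur(u)$, one has
\begin{equation}
\int\chi(\epsilon\omega){d\nu\over\omega}-4p=\epsilon\int\varphi_0(\omega)r(\epsilon\omega)\,d\nu+\epsilon\sum_\lambda\int\varphi(\omega/\lambda)r(\epsilon\omega)\,d\nu.\tag{17}
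\end{equation}
Each $u^kr^{(k)}(u)$ is bounded, so the functions $\varphi(u)r(\epsilon\lambda u)$ have seminorms bounded independently of $\epsilon$ and $\lambda$. By (16) the right side of (17) is $O(\epsilon)$. Restoring the term $c_3\omega\,d\omega$ gives (5). The uniformity of the remainder shows that $p$ is continuous in ${\bf x}$ and $s$, and that it converges uniformly as $R\to\infty$ to its value for $R=\infty$.

It remains to connect $p$ with the energy. For finite $R$, summation of (7) over the modes gives
$$E_\epsilon=\oint_\Sigma P_\epsilon\,{\bf x}\cdot{\bf n}\,dS+R\oint_{|{\bf x}|=R}Q_\epsilon\,dS,$$
where $Q_\epsilon$ is the change in the regulated stress on the enclosure caused by the shell. By locality the measure belonging to $Q_\epsilon$ obeys (13) with all $\Phi_j=0$. The argument leading to (17) then shows that $Q_\epsilon$ has a uniform limit independent of $\chi$. Also $\oint W\,{\bf x}\cdot{\bf n}\,dS=0$, by (3) and the scale invariance of $\oint H^2dS$. Hence $E$ exists and is independent of $\chi$.

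Next, differentiation of (1) by means of (6) gives
$${dE_\epsilon\over ds}=-\oint\tilde P_\epsilon\,v\,dS,$$
where $\tilde P_\epsilon$ is (2) evaluated with $\tilde\chi=(u\chi)'$ in place of $\chi$. This is again a cutoff, but \emph{its integral is zero}. By (5), $\tilde P_\epsilon\to p$ uniformly in ${\bf x}$ and $s$, which proves (4).

Finally, scaling gives $E(\Sigma,R/(1+s))=(1+s)E((1+s)\Sigma,R)$. By (4) its derivative at $s=0$ is the statement that $\partial(RE)/\partial R=\oint p\,{\bf x}\cdot{\bf n}\,dS$. The right side converges as $R\to\infty$, and $E$ must converge to the same limit. Thus in infinite space
\begin{equation}
E=\oint p\,{\bf x}\cdot{\bf n}\,dS.\tag{18}
\end{equation}
The uniform convergence of $p$ carries (4) over to this limit, and the proof is complete.

For a nonnegative cutoff, (5) shows that the stress discontinuity tends to the Casimir pressure everywhere if and only if $\Sigma$ is a Willmore surface. A sphere has $W=0$. In infinite space (18) then gives $p=E/4\pi a^3=-(4\pi a^2)^{-1}\partial E/\partial a$, as was assumed in ref. 2.

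No other shell of spherical topology has this property. Bryant [18] showed that a Willmore sphere is the image under an inversion of a complete minimal surface with planar ends, all of which are mapped to one point. A shell does not intersect itself, so there can be only one end. The minimal surface is then a plane and the shell is round. Every nonspherical ellipsoid is consequently a counterexample to the pressure-stress relation.

A fully explicit example is the torus with tube radius $a$ and central circle of radius $L>a$. Its principal curvatures are $1/a$ and $\cos u/(L+a\cos u)$, where $u$ is the angle around the tube. One finds from (3) that
$$W={L(L^2-2a^2)\over4a^3(L+a\cos u)^3}.$$
The stress discontinuity diverges at every point unless $L=\sqrt2\,a$, and in that case it converges to the Casimir pressure.

The divergence is invisible in calculations which test only rigid motions or dilations, since these leave $\oint H^2dS$ unchanged. In particular the total force on each of several separate conductors is given correctly by the stress for every cutoff. This is an electromagnetic counterpart of the equivalence proved in ref. 11.

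\begin{center}
{\bf III CONTOUR ROTATION}
\end{center}

In refs. 2 and 4 the two fields in the stress tensor are separated by a real time $\tau>0$. Apart from contact terms at $\tau=0$, the stress discontinuity is then
\begin{equation}
P(\tau)={1\over4}\int e^{-i\omega\tau}{d\mu\over\omega}.\tag{19}
\end{equation}
The rotation replaces $i\tau$ by $\epsilon$ and so produces $P_\epsilon$ with $\chi(u)=e^{-u}$. The test proposed in ref. 5 is whether the two expressions agree when the separation tends to zero. It was found there that the scalar $l=0$ integral, truncated at a large frequency, has no limit as the truncation is removed.

A sharp truncation fails in the same way for every conducting shell. Take $R=\infty$, restrict (19) to $\omega\le\Lambda$, and integrate it against ${\bf x}\cdot{\bf n}$. By Rellich's uniqueness theorem the unbounded region has no square integrable modes, so its contribution is continuous in $\Lambda$. By (7) each mode of a bounded region produces a jump $\omega e^{-i\omega\tau}/2$ as $\Lambda$ passes $\omega$. These jumps grow without bound, and there is no limit as $\Lambda\to\infty$.

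This shows only that (19) is not an improper integral. By (10) it is a well defined distribution in $\tau$, as is any Green's function. What will be proved is that \emph{for small $\tau>0$ this distribution is a continuously differentiable function, and}
\begin{equation}
P(\tau)=p+{3iW\over64\pi\tau}+O(\tau).\tag{20}
\end{equation}
This is to be compared with the Euclidean result given by (5),
\begin{equation}
P_\epsilon=p-{3W\over64\pi\epsilon}+O(\epsilon).\tag{21}
\end{equation}

The main step is to show that high frequency waves leaving ${\bf x}$ do not return to it within a short time, even when they travel along the wall. The precise statement is that, for sufficiently small $\rho$ and every $m$,
\begin{equation}
\Big|\int\varphi(\omega/\lambda)e^{-i\omega\tau}d\mu_{\rm in,out}\Big|\le C_m\lambda^5(1+\lambda|\tau|)^{-m},\qquad |\tau|\le\rho/2,\quad\lambda\ge1/\rho.\tag{22}
\end{equation}
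For this one can use the following form of Mourre's method, due to Hunziker, Sigal, and Soffer [19]. Let $D$ and $A$ be self-adjoint, and suppose that all repeated commutators of $A$ with $F(D)$ are bounded for each smooth $F$ of compact support. Suppose also that $i[F(D),A]$ is bounded below by a positive constant on the spectral subspace of an open interval $J$, where $F(\omega)=\omega$ on $J$. Then, for smooth $f$ of compact support in $J$ and every $m$,
\begin{equation}
\|(1+A^2)^{-m/2}e^{-itD}f(D)(1+A^2)^{-m/2}\|\le C(1+|t|)^{-m}.\tag{23}
\end{equation}

Let $g$ be the metric of the model region with parameter $\rho$ for the inner face, or $-\rho$ for the outer face. It depends only on $y$ and is Euclidean for $|y|\ge3$. Its difference from the Euclidean metric is $O(\rho)$ together with each derivative. On the half space introduce the metrics
$$g_\theta(y)=g(e^\theta y/\rho\lambda),\qquad|\theta|\le1,$$
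with operators $D_\theta$. Within distance $2\rho\lambda$ of the origin, $g_0$ describes the actual region magnified by $\lambda$. Derivatives with respect to $\theta$ act on $g$ as powers of $y\cdot\nabla$. They are therefore $O(\rho)$, together with their spatial derivatives, uniformly in $\lambda\ge1/\rho$.

Let $A$ generate the unitary dilations of the half space, $(e^{i\theta A}\alpha)(y,z)=e^{3\theta/2}\alpha(e^\theta y,e^\theta z)$, acting on each component. These preserve the boundary condition, and
\begin{equation}
e^{i\theta A}F(D_0)e^{-i\theta A}=F(e^{-\theta}D_\theta).\tag{24}
\end{equation}
By the third property in {\bf II} the right side is smooth in $\theta$. All the repeated commutators are thus bounded, uniformly in $\lambda$. The first derivative of (24), together with (11), gives
$$i[F(D_0),A]=D_0F'(D_0)+O(\rho).$$
For $J=({1\over4},4)$ and small $\rho$ this is at least $1/8$ on the spectral subspace of $J$. Hence (23) holds. Its constant is independent of $\lambda$, since the hypotheses are equally satisfied by the direct sum of the operators belonging to any sequence of values of $\lambda$.

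The vector $e^{i\theta A}\psi_j$ represents the functional $e^{-5\theta/2}\ell_j(1+e^{-2\theta}D_\theta^2)^{-2}$, with $\ell_j$ formed from $g_\theta$. This too is smooth in $\theta$, so that $\|A^k\psi_j\|\le C_k$ uniformly in $\lambda$. Moreover $D_0$ interchanges forms of even and odd degree, while each $\psi_j$ has a definite degree. The positive and negative spectra of $D_0$ therefore contribute equally to (9). It follows from (23) that for the metric $g_0$ and the function
$$f(\omega)=\varphi(|\omega|)e^{-i|\omega|t}$$
the quantity (9) is $O((1+|t|)^{-m})$.

One now sets $t=\lambda\tau$, so that $|t|\le\rho\lambda/2$. The transform $\hat f$ decreases rapidly away from $\pm t$. Thus $f$ differs from an even function with transform supported in $[-\rho\lambda,\rho\lambda]$ by a term which is $O(\lambda^{-k})$, for every $k$, in each Schwartz seminorm. By locality the model may be replaced by the magnified actual region with an error of that order. Undoing the magnification supplies the factor $\lambda^5$ and proves (22).

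The measure $\omega\,d\omega$ also obeys (22), as one sees by integrating by parts. For the integral
$$I_\lambda(\tau)=\int\varphi(\omega/\lambda)e^{-i\omega\tau}d\nu$$
there are now two estimates. If $M$ is the number of derivatives in the seminorm of (16), then (16) and (22) give respectively
$$|I_\lambda|\le C\lambda^{-2}(1+\lambda|\tau|)^M,\qquad |I_\lambda|\le C\lambda^5(1+\lambda|\tau|)^{-6M}.$$
Their geometric mean with weights $6/7$ and $1/7$ is $|I_\lambda|\le C/\lambda$.

Consider the dyadic series for the distribution $G(\tau)=\int e^{-i\omega\tau}d\nu/\omega$. At $\tau=0$ it converges to $4p$. Its differentiated terms are $-iI_\lambda$, whose sum converges uniformly for $|\tau|\le\rho/2$. Hence $G$ is continuously differentiable there, and $G=4p+O(\tau)$. The remaining part of (19) is $(c_3/4)\int_0^\infty e^{-i\omega\tau}d\omega$, which equals $c_3/(4i\tau)$ for $\tau\ne0$. This proves (20).

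The displayed terms of (20) and (21) correspond under $i\tau\to\epsilon$, but their limits are different. The real part of $P(\tau)$ tends to the Casimir pressure for every shell. The rotation turns the imaginary singular term into a real one, and the Euclidean expression diverges wherever $W\ne0$. The test of ref. 5 is therefore passed exactly by the Willmore surfaces. For the sphere both expressions, summed over all partial waves, tend to $E/4\pi a^3$.

\begin{center}
{\bf IV CONCLUSION}
\end{center}

For the electromagnetic field the two issues raised in ref. 5 are governed by one geometrical quantity, $W=\nabla_\Sigma^2H+2H(H^2-K)$. Where it vanishes, the stress discontinuity converges to the Casimir pressure for every smooth frequency cutoff and for real time separation. This justifies both disputed steps of ref. 2 for the sphere. On any other shell of spherical topology the Euclidean stress discontinuity diverges on an open set. Conservation and tracelessness together are thus insufficient to establish the pressure-stress relation.

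The correct local pressure can nevertheless be obtained from the stress for every smooth shape. One may subtract the explicit term in (5), use a cutoff whose integral is zero, or take the real part at real time separation. The discrepancy arises because the weight $\chi(\epsilon\omega)$ of a mode changes when the wall moves. It is in this respect a relative of the anomaly of ref. 10, although here the energy has no divergence at all. By (3) the extra term is the force due to a bending energy $-(3/64\pi\epsilon)\int\chi\,du\oint H^2dS$. A cutoff dependent term quadratic in the curvature, of the general kind proposed by Candelas [8], is therefore present in the work done by the regulated stress while being absent from the mode sum.

These results apply to ideal conductors with smooth surfaces. Shells with edges, dispersive materials, and spatial point splitting have not been treated.

\begin{thebibliography}{99}

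\bibitem{r1} T. H. Boyer, Phys. Rev. {\bf 174}, 1764 (1968).

\bibitem{r2} K. A. Milton, L. L. DeRaad, Jr., and J. Schwinger, Ann. Phys. (N.Y.) {\bf 115}, 388 (1978).

\bibitem{r3} C. R. Hagen, Phys. Rev. D {\bf 61}, 065005 (2000), hep-th/9902057.

\bibitem{r4} I. Brevik, B. Jensen, and K. A. Milton, Phys. Rev. D {\bf 64}, 088701 (2001), hep-th/0004041.

\bibitem{r5} C. R. Hagen, ``Casimir effect for the sphere revisited,'' quant-ph/0206184.

\bibitem{r6} R. Balian and B. Duplantier, Ann. Phys. (N.Y.) {\bf 112}, 165 (1978).

\bibitem{r7} F. Bernasconi, G. M. Graf, and D. Hasler, Ann. Henri Poincar\'e {\bf 4}, 1001 (2003), math-ph/0302035. Gaussian and exponential cutoffs are treated there, and the existence of the limit $R\to\infty$ is stated without proof.

\bibitem{r8} D. Deutsch and P. Candelas, Phys. Rev. D {\bf 20}, 3063 (1979); P. Candelas, Ann. Phys. (N.Y.) {\bf 143}, 241 (1982). For a discussion see E. B. Kolomeisky, H. Zaidi, L. Langsjoen, and J. P. Straley, arXiv:1110.0421.

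\bibitem{r9} A. A. Saharian, Phys. Rev. D {\bf 69}, 085005 (2004), hep-th/0308108.

\bibitem{r10} R. Estrada, S. A. Fulling, and F. D. Mera, J. Phys. A {\bf 45}, 455402 (2012), arXiv:1207.7013.

\bibitem{r11} Y.-L. Fang and A. Strohmaier, ``A mathematical analysis of Casimir interactions I: The scalar field,'' arXiv:2104.09763.

\bibitem{r12} T. J. Willmore, \emph{Riemannian Geometry} (Oxford University Press, 1993), Chap. 7.

\bibitem{r13} J. C. Slater, Rev. Mod. Phys. {\bf 18}, 441 (1946). Proofs of (6), including degenerate levels, and of (7) are given by P. D. Lamberti and M. Zaccaron, ``Shape sensitivity analysis for electromagnetic cavities,'' arXiv:2004.11316.

\bibitem{r14} G. Schwarz, \emph{Hodge Decomposition}, Lecture Notes in Mathematics 1607 (Springer, 1995); M. E. Taylor, \emph{Partial Differential Equations I} (Springer, 1996), Chap. 5.

\bibitem{r15} This use of finite propagation speed follows J. Cheeger, M. Gromov, and M. Taylor, J. Diff. Geom. {\bf 17}, 15 (1982). The strategy of combining rescaling with a propagation estimate to study short times near a boundary goes back to V. Ivrii, Funct. Anal. Appl. {\bf 14}, 98 (1980).

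\bibitem{r16} E. B. Davies, \emph{Spectral Theory and Differential Operators} (Cambridge University Press, 1995), Chap. 2. The formula expresses $F(D)$ as an integral of $(D-\zeta)^{-1}$ against a weight which vanishes to any prescribed order on the real axis.

\bibitem{r17} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec. 3.2.

\bibitem{r18} R. L. Bryant, J. Diff. Geom. {\bf 20}, 23 (1984).

\bibitem{r19} W. Hunziker, I. M. Sigal, and A. Soffer, ``Minimal escape velocities,'' math-ph/0002013, Theorem 1.1 and the remark on local decay which follows it. See also E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981); A. Jensen, E. Mourre, and P. Perry, Ann. Inst. H. Poincar\'e {\bf 41}, 207 (1984).

\end{thebibliography}

\end{document}
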